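\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Jet}{\mathrm{Jet}}

\title{\bf Singularities on Kinematic Strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study Feynman integrals with massless propagators as functions on kinematic strata.
For four or five massless particles, every such integral is real analytic on each top stratum.
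This holds at all loop orders, for planar and nonplanar graphs, and in spite of infrared divergences.
For six or more particles it fails on every top stratum. Singularities then accumulate at
interior points, so no locally finite stratification captures them.
The proofs rest on a quantitative form of the Landau equations and on a converse to Landau's criterion.
\end{abstract}

\section{Introduction}

A scattering process of $n \geq 4$ particles is recorded by non-zero momenta
$p_1,\ldots,p_n \in \R^{1,3}$ whose sum is zero. We write $p \cdot q$ for the inner product of
signature $(+,-,-,-)$, and $p^2 = p \cdot p$. Particle $j$ is {\em massless} if $p_j^2=0$ and
{\em massive} if $p_j^2>0$. It is {\em incoming} or {\em outgoing} according to whether $p_j$ points to the past
or to the future. The invariants of the process form the Mandelstam matrix $S = [s_{jk}]$, where $s_{jk} = p_j \cdot p_k$.

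Calvo Cortes, Frost and Sturmfels \cite{CFS} stratified the set of these matrices for massless particles.
In four-dimensional spacetime, their largest strata are
$$ \mathcal{C}^0_{U_n,\sigma,r} \qquad \text{with} \quad r \,=\, \min(4,n-1). $$
Here the momenta are pairwise non-parallel, they span a space of dimension $r$, and their time orientations are given by a
sign vector $\sigma$ in which both signs occur at least twice. We call these the {\em top strata}.
We use the same name when a prescribed set of particles is massive, with variable masses.
It is observed in \cite[Section 6]{CFS} that the boundaries of the strata account for some singularities of amplitudes.
We ask whether they account for all of them. Is every Feynman integral with massless propagators analytic on a top stratum?

The classical tool for such questions is the system of Landau equations \cite{CN, Landau}; see \cite{Collins} for a modern account.
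For massless particles, these equations usually have solutions at {\em every} $S$, so they do not locate the singularities.
The lack of a Landau analysis in the presence of infrared divergences is noted, for instance, in \cite{Mizera}.
In nonplanar graphs, the permanent solutions can lie in the interior of the integration domain \cite{GHJM}.
Solutions that are visible from Newton polytopes are understood to all orders \cite{Ma},
while the hidden ones are being explored graph by graph \cite{Gardi}.
The algebraic methods in \cite{FMT, HPT} also treat one graph at a time, and they do not single out the physical sheet.
All-loop results for planar graphs appear in \cite{HMPS, PSS}.
As far as we know, analyticity for all graphs of a given order has been checked only by evaluating them,
up to three loops for $n=4$ \cite{HMSW} and two loops for $n=5$ \cite{CS}.

We answer the question for all $n$. Call a top stratum {\em elementary} if, after relabeling and possibly negating all momenta,
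particles $1$ and $2$ are massless and incoming, the others are outgoing, and
$$ n=4, \qquad \text{or} \qquad n=5 \,\text{ and all particles are massless.} $$
All strata $\mathcal{C}^0_{U_4,\sigma,3}$ and $\mathcal{C}^0_{U_5,\sigma,4}$ are elementary.

\smallskip

The paper is organized as follows. Section \ref{sec2} introduces the integrals.
Section \ref{sec3} shows that certain networks of light rays cannot exist over an elementary stratum.
In Section \ref{sec4} we apply this fact at all scales of an arbitrary graph. The outcome is an inequality
(Theorem~\ref{thm:inequality}) which takes the place of the Landau equations.

Our first main result is Theorem \ref{thm:analytic} in Section \ref{sec5}:
{\em on an elementary stratum, every Feynman integral with massless propagators is real analytic.}
There is no restriction on the graph, on the number of loops, or on the order in the dimensional regulator.

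Section \ref{sec6} goes in the opposite direction. Proposition \ref{prop:converse} turns solutions of the Landau equations,
however degenerate, into true singularities. Our second main result is Theorem~\ref{thm:accumulate}:
{\em for $n \geq 6$, singularities of Feynman integrals accumulate in the interior of every stratum $\mathcal{C}^0_{U_n,\sigma,4}$.}
We also find that, for two massless incoming particles, only the elementary strata are free of singularities (Corollary \ref{cor:classification}).
Section \ref{sec7} discusses consequences and open problems.

\section{Feynman Integrals}
\label{sec2}

We use the classical dictionary between Feynman graphs and electrical networks \cite{Nakanishi}.
Let $\cG$ be a connected graph with $E$ edges and $L$ loops. The momentum $p_j$ enters at a vertex $t_j$.
Each edge $e$ has a resistance $\alpha_e$. Fix a vertex $o$, called the {\em ground}.
The {\em Green function} $[G_{uv}]$ is the inverse of the Laplacian matrix with weights $1/\alpha_e$, with
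the row and column of $o$ deleted. We set $G_{ov} = G_{vo} = 0$. The position of a vertex $v$ and the momentum in an edge $e = vw$ are
\begin{equation} \label{eq:xq}
x_v \,=\, \sum_{j=1}^n G_{v t_j}\, p_j \qquad \text{and} \qquad q_e \,=\, \frac{x_v - x_w}{\alpha_e}.
\end{equation}
The following function is linear in $S$, and it does not depend on $o$:
\begin{equation} \label{eq:action}
\cV(\alpha,S) \,\,=\,\, \sum_{j,k} G_{t_j t_k}\, s_{jk} \,\,=\,\, \sum_e \alpha_e q_e^2.
\end{equation}
It satisfies $\partial \cV / \partial \alpha_e = q_e^2$. The {\em Landau equations} are $\alpha_e q_e^2 = 0$ for all $e$.
The Symanzik polynomials are $U = \sum_T \prod_{e \notin T} \alpha_e$, summed over spanning trees, and $F = U \cV$.

\begin{example} \label{ex:crown}
Let $\cG = K_{2,n}$, with $t_j$ joined to the two hubs by conductances in the ratio $z_j : (1-z_j)$.
For massless particles, $\cV = R \, (\sum_j z_j p_j)^2$, where $R$ is the effective resistance between the hubs.
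Thus $z_1 = \cdots = z_n$ solves the Landau equations for every $S$. For $n=4$ this is the Landshoff pinch studied in \cite{GHJM}.
The derivatives of $\cV$ with respect to $S$ vanish at these solutions as well.
Section \ref{sec4} shows that this is no accident.
\end{example}

Let $\Delta = \{ \alpha \in \R_{>0}^E : \sum_e \alpha_e = 1\}$. For exponents $\lambda = (\nu,a,b) \in \CC^{E+2}$ with positive real parts, we consider the convergent integral
\begin{equation} \label{eq:J}
J(\lambda,S) \,\,=\,\, \int_\Delta \,\prod_e \alpha_e^{\nu_e-1}\, U^a\, (-F-i0)^b \, d\alpha .
\end{equation}
It extends meromorphically in $\lambda$. Let $H$ be the hyperplane $\sum_e \nu_e + La + (L+1)b = 0$,
with coordinates $\nu$ and $D = -2(a+b)$. The {\em Feynman integral} of $\cG$, in dimension $D$ and with propagator powers $\nu_e$,
is the restriction of $J \cdot \Gamma(-b)/\prod_e \Gamma(\nu_e)$ to $H$.
Integrals with numerators are linear combinations of these, with shifted exponents and with coefficients that are polynomial in $S$.
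The next lemma is standard. Applied to a constant arc, it shows that the restriction to $H$ makes sense.

\begin{lemma} \label{lem:cycle}
Let $S(\tau)$ be a real analytic arc. There exist $r>0$ and finitely many integral linear forms $\ell$ in $\lambda$,
none constant on $H$, with the following property. Put $\Theta = \prod_\ell (1-e^{2\pi i \ell(\lambda)})$.
Then $\Theta(\lambda) J(\lambda,S(\tau))$ extends from each of the intervals $0 < \pm \tau < r$ to a holomorphic function
of $\lambda \in \CC^{E+2}$ and of $\tau$ in the universal cover of $\{0<|\tau|<r\}$.
For $\tau$ in a compact set, this function is bounded by $C e^{C|\lambda|}$.
\end{lemma}

\begin{proof}
We may assume $F \not\equiv 0$ on the arc. Take a log resolution \cite{Hironaka}, defined over $\R$, of the hypersurface
$\{ U F \prod_e \alpha_e \cdot \sum_e \alpha_e = 0\}$ in $\mathbb{P}^{E-1} \times \{|\tau|<r\}$.
For small $r$, all strata are submersive over the punctured disc, so the family is locally trivial there.
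The regions $\{\alpha \in \Delta : \pm F>0\}$ become locally unions of orthants.
Along each divisor that bounds them, the integrand has exponent $\ell(\lambda)$ plus an integer, where the coefficients of $\ell$ are the orders of
vanishing of $\alpha_e$, $U$ and $F$. These orders are not all zero, but one of the $\alpha_e$ has order zero because $\sum_e \alpha_e = 1$.
Hence $\ell$ is not constant on $H$.

We now regularize the regions as twisted cycles \cite[Section 3.2]{AK}, replacing a collar of each boundary divisor by a small loop around it.
This writes $\Theta J$ as an integral over a compact twisted cycle that avoids the hypersurface.
The coefficients of the cycle are exponential polynomials in $\lambda$, and its simplices do not depend on $\lambda$.
Transporting the cycle by local triviality \cite{Pham} gives the continuation in $\tau$. Compactness gives the bound.
\end{proof}

The {\em scalar integral} of a graph is its Feynman integral on the line where all $\nu_e = 1$ and $D = 4-2\epsilon$, provided this line is not contained in the polar set.
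We call $\tau_0$ a {\em singular point} of an arc $S(\tau)$ if, for some graph, some Laurent coefficient at $\epsilon = 0$ of the scalar integral,
viewed as a function of real $\tau \neq \tau_0$ near $\tau_0$, has no analytic extension to $\tau_0$.

\section{Null Webs}
\label{sec3}

In this section we fix momenta $p_1,\ldots,p_n$ for a point in an elementary stratum, with $p_1,p_2$ pointing to the past.
They span $\R^{1,n-2}$, so $\sum_j p_j = 0$ is their only linear relation. Set
$$ \Jet \,\,=\,\, \{0\} \,\cup \bigcup_{j \text{ massless}} \R_{>0}\, p_j . $$
A {\em web} is a finite set of points in $\R^{1,n-2}$, with finitely many strings and loads.
A {\em string} joins two distinct points $\xi$ and $\xi'$. It exerts a force $c\,(\xi'-\xi)$ on $\xi$, with $c>0$, and the opposite force on $\xi'$.
A {\em load} with label $j$ is a force $c\, p_j$, with $c>0$, on one point. We require that
\begin{itemize}
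\item every force is orthogonal to the point $\xi$ on which it acts; and \vspace{-0.2cm}
\item the forces sum to zero at every point outside $\Jet$.
\end{itemize}
The following lemma is close to the absence of boundary Landau diagrams in low dimensions,
due to Maldacena, Simmons-Duffin and Zhiboedov \cite{MSZ}. We give a direct proof.

\begin{lemma} \label{lem:web}
In a web, no force acts on a point outside $\,\Jet$.
\end{lemma}

\begin{proof}
Discard the points on which no force acts. The two ends of a string satisfy $(\xi'-\xi)^2 = 0$ and $\xi^2 = \xi'^{\,2}$.
So all forces are null or timelike, and no point is timelike. Suppose $\xi \notin \Jet$ is null.
Then all forces on the ray $\R_{>0}\,\xi$ are multiples of $\xi$. At the outermost point on this ray they are negative multiples, and they cannot sum to zero.

It remains to exclude a connected web of spacelike points. Each of its points feels a force toward the past and a force toward the future.
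Orient all strings forward in time. Let $A(\xi) \subseteq \{1,2\}$ be the set of labels $j \leq 2$ of loads from which a directed path leads to $\xi$.
Let $B(\xi) \subseteq \{3,\ldots,n\}$ be the set of labels $j \geq 3$ of loads to which a directed path leads from $\xi$.
Paths of length zero are allowed. Both sets are non-empty. We note two facts.

\smallskip
(i) {\em The sets $A(\xi)$ and $B(\xi)$ are not both full.}
Let $j \in A(\xi) \cup B(\xi)$, with its load at $\xi'$. Then $\xi'-\xi$ lies in the same closed nappe of the light cone as $p_j$.
Hence $p_j \cdot \xi = -p_j \cdot (\xi'-\xi) \leq 0$. If this holds for all $j$, then $\xi = 0$, because the $p_j$ span and sum to zero.

(ii) {\em If $p_j$ is null and $A(\xi)$ or $B(\xi)$ equals $\{j\}$, then all forces on $\xi$ are parallel to $p_j$.}
This follows by induction along directed paths, since a sum of vectors in one closed nappe is null only if all summands are parallel.

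\smallskip
Let $B_0 \subset \{3,\ldots,n\}$ omit exactly one label, and suppose that $Z = \{\xi : B(\xi) = B_0\}$ is non-empty.
A string that enters $Z$ starts at a point where $B$ is full. By (i) and (ii), its force on $Z$ is a positive multiple of $p_1$ or $p_2$.
A string that leaves $Z$ ends at a point where $B$ is a proper subset of $B_0$. Then $n=5$, and by (ii) its force on $Z$ is a positive multiple of some $p_j$ with $j \in B_0$.
The loads on $Z$ have labels in $\{1,2\} \cup B_0$. At least one of these forces acts on a latest point of $Z$.
Summing all forces on $Z$, we obtain a non-trivial relation among $n-1$ of the momenta. This is impossible.

Hence, at each point, either $B$ is full, or $n=5$ and $B$ is a singleton. By (i) and (ii), the forces at each point are parallel.
The web is connected, so all its forces are parallel. But it has a load with label at most $2$ and a load with label at least $3$, a contradiction.
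\end{proof}

\section{A Landau Inequality}
\label{sec4}

Fix a point $S^*$ in an elementary stratum, with momenta $p_1^*,\ldots,p_n^*$.
Let $\cK$ be the space of complex symmetric $n \times n$ matrices with zero row sums, and with $s_{jj}=0$ for massless $j$.
The stratum is open in the real part of $\cK$. We extend the inner product bilinearly to $\CC^{n-1}$.
The following theorem is the heart of this paper.

\begin{theorem} \label{thm:inequality}
For every graph $\cG$ there exist $C, \delta>0$ such that
\begin{equation} \label{eq:inequality}
|\cV(\alpha,S')| \,\,\leq\,\, C \, |S'| \, \sum_e \Bigl| \alpha_e \frac{\partial \cV}{\partial \alpha_e}(\alpha,S) \Bigr|
\end{equation}
for all $S,S' \in \cK$ with $|S-S^*| \leq \delta$, and for all non-zero $\alpha_e \in \CC$ with $|\arg \alpha_e| \leq \delta$.
\end{theorem}

This is a condition of Malgrange type. It controls approximate solutions of the Landau equations, whose relevance goes back to Kashiwara and Kawai \cite{KK}.
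The difficulty is that the $\alpha_e$ live on many scales, and that cancellations as in Example \ref{ex:crown} can occur on each scale.
We remove these cancellations by grounding one vertex at a time. For this induction, we no longer require the momenta to sum to zero.

\begin{proposition} \label{prop:network}
Fix a connected graph with ground $o$ and vertices $t_1,\ldots,t_n$. Consider a sequence of resistances with $\arg \alpha_e \to 0$
and of vectors $p_j \in \CC^{n-1}$ with $p_j \to p_j^*$. Define $x_v$ and $q_e$ by (\ref{eq:xq}), and suppose that
\begin{equation} \label{eq:hyp}
\alpha_e q_e^2 \,\to\, 0 \quad \text{for all } e, \qquad x_{t_j} \cdot p_j \,\to\, 0 \quad \text{for all } j.
\end{equation}
Then, along a subsequence, $x_{t_j} \in \CC\, p_j + o(1)$ for massless $j$, and $x_{t_j} = o(1)$ for massive $j$.
\end{proposition}

We write $f \lesssim g$ for $|f| = O(|g|)$ and $f \ll g$ for $|f| = o(|g|)$. We write $f \asymp g$ if $f \lesssim g \lesssim f$.
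We pass to subsequences freely, so any two quantities are comparable and bounded quantities converge.

A ratio $f$ of polynomials in $\alpha$ with positive coefficients is called {\em positive}.
Since $\arg \alpha_e \to 0$, it satisfies $f(\alpha)/f(|\alpha|) \to 1$ and $\alpha_e\, \partial f/\partial \alpha_e \lesssim f$.
In particular, there is no cancellation in a sum of positive functions.
By the matrix-tree theorem, each $G_{uv}$ is positive or identically zero. For an edge $e = vw$, let
$I^u_e = (G_{vu}-G_{wu})/\alpha_e$ be the current in $e$ when a unit current flows from $u$ to $o$.
By Kirchhoff's theorem, this is the difference of two probabilities for a random spanning tree. Hence it is bounded, and its limit is real.

\begin{lemma} \label{lem:green}
For all vertices $u,w$ and $v \neq o$, and all edges $e$, we have
$$ {\rm (a)} \,\,\, \frac{G_{uv} G_{vw}}{G_{vv}} \lesssim G_{uw}, \qquad
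{\rm (b)} \,\,\, I^u_e \lesssim \frac{G_{uv}}{G_{vv}} \,\text{ if } v \in e, \qquad
{\rm (c)} \,\,\, \alpha_e I^u_e I^v_e \lesssim G_{uv}. $$
\end{lemma}

\begin{proof}
If we identify $v$ with $o$, then the Green function becomes
\begin{equation} \label{eq:schur}
G'_{uw} \,\,=\,\, G_{uw} - G_{uv} G_{vw}/G_{vv}.
\end{equation}
This is positive or zero, and (a) follows. For $e = vw$, we get $I^u_e = (G_{uv}/G_{vv})\, I^v_e - G'_{uw}/\alpha_e$.
Summing over the edges at $v$ gives $\delta_{uv} + \sum_{e = vw} G'_{uw}/\alpha_e = G_{uv}/G_{vv}$.
So each summand is $\lesssim G_{uv}/G_{vv}$, and (b) follows.
Finally, (c) holds because $\partial G_{uv}/\partial \alpha_e = I^u_e I^v_e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:network}]
We use induction on the number of vertices. Set
$$ h_v \,=\, \sum_{j=1}^n G_{v t_j} \qquad \text{and} \qquad
M \,=\, \max \bigl\{\, |G_{t_j t_k}| \,:\, p_j^* \cdot p_k^* \neq 0 \,\bigr\}. $$
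The maximum omits only the pairs $j=k$ with $j$ massless. If $M \to 0$, then the conclusion is immediate from (\ref{eq:xq}). So we assume $M \gtrsim 1$.
Note that $x_v \lesssim h_v$.

\smallskip
\noindent {\em Step 1: Grounding a vertex.}
Call $v \neq o$ {\em negligible} if $x_v h_v / G_{vv} \to 0$. Suppose such a vertex exists, and identify it with $o$.
By (\ref{eq:schur}), each $x_{t_j}$ changes by $G_{t_j v}\, x_v/G_{vv} = o(1)$, and $q_e = \sum_j I_e^{t_j} p_j$ becomes $q_e - I^v_e x_v/G_{vv}$.
By Lemma \ref{lem:green}(c), the change in $\alpha_e q_e^2$ is
$$ -2 \sum_j \alpha_e I_e^{t_j} I_e^v \,\frac{p_j \cdot x_v}{G_{vv}} \,+\, \alpha_e (I_e^v)^2\, \frac{x_v^2}{G_{vv}^2}
\,\,\,\lesssim\,\,\, \frac{|h_v|\,|x_v| + |x_v|^2}{|G_{vv}|} \,\,\to\,\, 0. $$
Thus (\ref{eq:hyp}) persists, and we are done by induction. The remaining steps produce a negligible vertex.
We may assume that $h_v$ is not identically zero for any $v \neq o$.

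\smallskip
\noindent {\em Step 2: Forces.}
The {\em forces} on a vertex $v$ are the vectors $(x_w - x_v)/\alpha_e$ for the edges $e=vw$, and the vectors $p_j$ with $t_j = v$.
They sum to zero if $v \neq o$. We claim that
\begin{equation} \label{eq:orth}
f \cdot x_v \,\to\, 0 \qquad \text{for every force $f$ on a vertex $v$.}
\end{equation}
Indeed, the Laplacian of the function $v \mapsto x_v^2$ at a vertex $v \neq o$ equals
$$ \phi_v \,\,=\, \sum_{e = vw} \frac{x_v^2 - x_w^2}{\alpha_e} \,\,=\,\, 2 \sum_{j:\,t_j = v} x_v \cdot p_j \,-\, \sum_{e = vw} \alpha_e q_e^2 \,\,\to\,\, 0. $$
Since $x_o = 0$, we get $(x_v + x_w) \cdot q_e = (x_v^2 - x_w^2)/\alpha_e = \sum_{u \neq o} I^u_e \phi_u \to 0$.
Together with $(x_v - x_w) \cdot q_e = \alpha_e q_e^2 \to 0$, this proves (\ref{eq:orth}).

For $v \neq o$, the limit $\hat x_v$ of $x_v/h_v$ is a convex combination of the $p_j^*$, with weights $\lim G_{v t_j}/h_v$.
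We call $v$ {\em $j$-collinear} if $j$ is massless and $\hat x_v \in \R_{>0}\, p_j^*$. If there is no such $j$, then $v$ is {\em central}.
A central vertex has $G_{v t_j} \asymp G_{v t_k} \asymp h_v$ for some $j,k$ with $p_j^* \cdot p_k^* \neq 0$.
Parts (a) and (b) of Lemma \ref{lem:green} now give, for every edge $e=vw$ and every force $f$ at a central vertex~$v$,
\begin{equation} \label{eq:central}
f, \,\, \frac{h_v - h_w}{\alpha_e} \,\,\,\lesssim\,\,\, \frac{h_v}{G_{vv}} \,\,\,\lesssim\,\,\, \frac{M}{h_v}.
\end{equation}
This includes the case $f = p_j$, since $h_v \gtrsim G_{vv}$ when $v = t_j$.

\smallskip
\noindent {\em Step 3: The bound is attained.}
We show that some central vertex $v$ feels a force $f_0 \asymp M/h_v$ which is either one of the $p_j$ or comes from a collinear neighbor.
Let $M = |G_{t_j t_k}|$. Since $h_{t_j}, h_{t_k} \gtrsim M \gtrsim 1$, hypothesis (\ref{eq:hyp}) gives
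$\hat x_{t_j} \cdot p_j^* = \hat x_{t_k} \cdot p_k^* = 0$. If $t_j$ is central, we take $v = t_j$ and $f_0 = p_j$.
Otherwise, $j$ is massless, and the set $W$ of $j$-collinear vertices contains $t_j$ but not $t_k$. Green's identity on $W$ reads
$$ G_{t_j t_k} \,\,= \sum_{\substack{e = wv \\ w \in W,\, v \notin W}} \frac{G_{w t_j} G_{v t_k} - G_{w t_k} G_{v t_j}}{\alpha_e}. $$
So one of these edges has $v \neq o$ and $h_v h_w/\alpha_e \gtrsim M$. Suppose $v$ is collinear.
Let $u$ be the endpoint of $e$ with the smaller value of $|h_u|$, and let $u'$ be the other. Then
$$ x_u \cdot \frac{x_{u'} - x_u}{\alpha_e} \,\,=\,\, \frac{h_v h_w}{\alpha_e}\, \bigl( \hat x_v \cdot \hat x_w + o(1) \bigr) \,\,\gtrsim\,\, 1, $$
contrary to (\ref{eq:orth}). Hence $v$ is central. By (\ref{eq:central}), we have $(h_v - h_w)/\alpha_e \lesssim M/h_v \lesssim h_w/\alpha_e$, so $h_v \lesssim h_w$.
Therefore $(x_w - x_v)/h_w$ tends to $\hat x_w - c\, \hat x_v$ for some $c \geq 0$. This limit is non-zero because $v \notin W$.
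Thus $f_0 = (x_w - x_v)/\alpha_e \asymp h_w/\alpha_e \gtrsim M/h_v$, as desired.

\smallskip
\noindent {\em Step 4: A collision.}
For the vertex $v$ in Step 3, set $h = |h_v|$ and $\mu = M/h$. For a force $f \lesssim \mu$, write $f^* = \lim f/\mu$.
The {\em outside forces} on a set $K$ of vertices are the $p_j$ with $t_j \in K$ and the forces from edges with exactly one end in $K$.
We call $K \not\ni o$ a {\em collision} if, for each outside force, $f^*$ is a non-negative multiple of some $p_j^*$, and these limits are not all zero.

Let $K_1$ be the set of central vertices $u$ with $h_u \asymp h$. All forces on $K_1$ are $\lesssim \mu$ by (\ref{eq:central}).
Every vertex $w$ with $h_w \lesssim h$ defines a real point $\xi_w = \lim x_w/h$. This point lies in $\Jet$ unless $w \in K_1$.
Consider a force $f$ on $u \in K_1$ with $f^* \neq 0$. If $f = p_j$, then $f^*$ is a load at $\xi_u$. Otherwise $f$ comes from an edge $uw$.
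If $h_w \gg h$, then $w$ is collinear, for else (\ref{eq:central}) would give $f \lesssim M/h_w \ll \mu$.
In that case $f^*$ is a positive multiple of $\hat x_w$, so it is again a load.
If $h_w \lesssim h$ and $\xi_w \neq \xi_u$, then $f^*$ is a positive multiple of $\xi_w - \xi_u$, so it defines a string.
These strings and loads form a web. Orthogonality follows from (\ref{eq:orth}) and $\mu h \gtrsim 1$.
Balance at a point $\xi \notin \Jet$ follows by summing over all $u$ with $\xi_u = \xi$.

By Lemma \ref{lem:web}, this web has no forces outside $\Jet$. The force $f_0$ gives a string or a load, and $v$ is central, so $\xi_v = 0$.
We claim that $K_0 = \{u \in K_1 : \xi_u = 0\}$ is a collision.
Strings at the origin end in $\Jet$, so their forces have the required form, and so do loads.
The remaining outside forces with possibly non-zero limit come from edges $e = uw$ with $h_w \ll h$.
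For these, (\ref{eq:central}) gives $h/\alpha_e \lesssim \mu$, while $x_u, x_w \ll h$. So their limits are zero.

\smallskip
\noindent {\em Step 5: A minimal collision.}
Let $K \subseteq K_0$ be a minimal collision, and set $d = \max_{u \in K} |x_u|$.
By (\ref{eq:central}), the vertices in $K$ are negligible if $\mu d \to 0$. Suppose instead that $\mu d \gtrsim 1$.

The edges inside $K$ with $\alpha_e \gg d/\mu$ carry forces $\ll \mu$. By minimality, $K$ stays connected when these edges are deleted.
In the resulting network, the force in each edge is a linear combination of the outside forces and the deleted forces, and the coefficients are unit currents.
Hence all limits $f^*$ exist and are real. Put $\eta_u = \lim x_u/d \in \CC^{n-1}$.
For a remaining edge $e = uw$, we have $\eta_w - \eta_u = c f^*$ with $c = \lim \alpha_e \mu/d \in [0,\infty)$.
So ${\rm Im}\, \eta_u$ is constant on $K$. By (\ref{eq:orth}), it is orthogonal to every $f^*$.
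The outside forces sum to zero, so each of $p_1^*,\ldots,p_n^*$ occurs among their limits. It follows that all $\eta_u$ are real.

The points $\eta_u$ thus form a web which is balanced everywhere. By Lemma \ref{lem:web}, all its forces act on $\Jet$.
Each string is null, so it lies on one ray $\R_{\geq 0}\, p_j^*$. By orthogonality, each load with label $j$ acts on the ray $\R_{\geq 0}\, p_j^*$.
Hence the forces on the origin are positive multiples of the $p_j^*$, and balance along the rays shows that there is at least one.
This says that $\{u \in K : \eta_u = 0\}$ is a collision. It is smaller than $K$, by the choice of $d$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inequality}]
Both sides of (\ref{eq:inequality}) are homogeneous of degree one in $\alpha$. If the theorem fails, then there is a sequence with
$$ \arg \alpha_e \to 0, \quad S \to S^*, \quad |S'| = 1, \quad |\cV(\alpha,S')| = 1, \quad \alpha_e q_e^2 \to 0. $$
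Since $S^*$ has rank $n-1$, we can write $S$ as the Gram matrix of vectors $p_j \to p_j^*$ in $\CC^{n-1}$ with sum zero.
Compute the positions $x_v$ with any ground $v_0$. Choose $c = \sum_j c_j p_j$ such that $(x_{t_j} + c) \cdot p_j = 0$ for $j < n$.
Then $(x_{t_n} + c) \cdot p_n = \cV(\alpha,S) \to 0$ by (\ref{eq:action}).

Attach a new ground $o$ to $v_0$ by an edge of resistance $R>0$, and replace $p_j$ by $(1 + c_j/R)\, p_j$.
The Green function on $\cG$ increases by the constant $R$. For a fixed term of our sequence, the new positions tend to $x_v + c$ as $R \to \infty$,
and the new edge has $\alpha_e q_e^2 = c^2/R$. So (\ref{eq:hyp}) holds if $R$ grows fast enough along the sequence.
Proposition \ref{prop:network} then yields $x_{t_j} + c = \beta_j p_j + o(1)$, where $\beta_j \in \CC$, and $\beta_j = 0$ for massive $j$.

The matrix $S'$ has zero row sums. Hence there are bounded vectors $p'_j$ with $p'_j \cdot p_k = s'_{jk}$ for all $k$, and they sum to zero. We conclude that
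$$ \cV(\alpha,S') \,\,=\,\, \sum_j\, (x_{t_j} + c) \cdot p'_j \,\,=\,\, \sum_j \beta_j\, s'_{jj} + o(1) \,\,=\,\, o(1). $$
This contradicts $|\cV(\alpha,S')| = 1$.
\end{proof}

\section{Four and Five Particles}
\label{sec5}

We now pass from the inequality to the integral.

\begin{theorem} \label{thm:analytic}
Let $\cG$ be any connected graph, and let $S^*$ be a point in an elementary stratum. There is a neighborhood $\mathcal{U}$ of $S^*$ in $\cK$ such that
$J(\lambda,S)$ extends to a meromorphic function on $\CC^{E+2} \times \mathcal{U}$, whose local denominators depend only on $\lambda$.
Hence the Feynman integrals of $\cG$, and all coefficients in their Laurent expansions in $\epsilon$, are real analytic on the stratum.
\end{theorem}

\begin{proof}
Choose real affine coordinates $\tau_1,\ldots,\tau_m$ on $\cK$, centered at $S^*$.
Write $J = J_- + e^{-i\pi b} J_+$, where $J_\pm$ is the integral of $\prod_e \alpha_e^{\nu_e-1} U^a (\pm F)^b$ over $\{\alpha \in \Delta : \pm F>0\}$.
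We treat $J_+$. The argument for $J_-$ is the same. Assume at first that all exponents have real part greater than $2$.
Fix a small $r>0$ and a vector $\gamma \in \{\pm 1\}^m$. Set
$$ \Omega \,\,=\,\, \bigl\{ (\alpha,\tau) \in \Delta \times (-r,r)^m \,:\, F > 0 \bigr\}. $$

\noindent {\em Step 1: Moving the contour.}
Starting from a point of $\Omega$, we move $\tau$ with the constant velocity $\dot \tau_j = i \gamma_j \sqrt{r^2 - \tau_j(0)^2}$ for one unit of time.
Let $\dot S \in \cK$ be this velocity. Put $g_e = \alpha_e\, \partial \cV/\partial \alpha_e$, and move $\alpha$ according to
\begin{equation} \label{eq:flow}
\frac{\dot \alpha_e}{\alpha_e} \,\,=\,\, - \frac{\overline{g_e}}{\sum_{e'} |g_{e'}|^2}\,\, \cV(\alpha,\dot S).
\end{equation}
This flow keeps $\cV = \sum_e g_e$ constant, so the denominator never vanishes.
By Theorem \ref{thm:inequality}, the right side is $O(r)$, uniformly, as long as $|\arg \alpha_e| \leq \delta$.
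For small $r$, the flow therefore exists up to time one. At each time, we rescale $\alpha$ so that $\sum_e \alpha_e = 1$.
Then each of $\alpha_e$, $U$ and $F$ differs from its initial value by a factor $1 + O(r)$.

Let $X$ be the set of complex points $(\alpha,\tau)$ with $\sum_e \alpha_e = 1$, $\,|\tau_j| \leq r$ and $\gamma_j\, {\rm Im}\, \tau_j \geq 0$,
such that $U$, $F$ and all $\alpha_e$ lie in the sector $\{ |{\rm Im}\, z| \leq {\rm Re}\, z\}$. This set is compact and semialgebraic. Consider its subsets
$$ Y \,=\, \Bigl\{\, U F \prod_e \alpha_e \prod_j (\tau_j^2 - r^2) = 0 \,\Bigr\} \qquad \text{and} \qquad
X' \,=\, \bigl\{\, |\tau_1| = \cdots = |\tau_m| = r \,\bigr\}. $$
The oriented manifold $\Omega$ is closed in $X \backslash Y$. By our estimates, the flow is a proper homotopy in $X \backslash Y$ which carries $\Omega$ into $X'$.
The Borel--Moore homology of $X \backslash Y$ is $H_*(X,Y)$. Hence the class of $\Omega$ comes from $H_*(X', X' \cap Y)$.
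Choose a semialgebraic triangulation of $X$ with $C^1$ simplices \cite{OS}, compatible with $\Omega$, with $X'$, and with the zero set of each factor in the definition of $Y$.
Then $\overline{\Omega}$ is homologous modulo $Y$ to a finite simplicial chain $\Omega_\gamma$ in $X'$.

\smallskip
\noindent {\em Step 2: The Cauchy transform.}
For $\zeta \in \CC^m$ with $\gamma_j\, {\rm Im}\, \zeta_j < 0$ for all $j$, consider the form
$$ \omega \,\,=\,\, \prod_e \alpha_e^{\nu_e-1}\, U^a F^b \,\, \frac{d\alpha \wedge d\tau_1 \wedge \cdots \wedge d\tau_m}{(\tau_1 - \zeta_1) \cdots (\tau_m - \zeta_m)}. $$
Multiplying each power by a cutoff in the argument of its base, we extend $\omega$ to a $C^1$ form near $X$.
We have $d\omega = 0$ at every point of $X$. Indeed, either $\omega$ is a holomorphic top form near that point, or one of the powers vanishes there together with its derivative.
Moreover, $\omega$ restricts to zero on each simplex in $Y$. Stokes' theorem gives
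\begin{equation} \label{eq:cauchy}
\int_{(-r,r)^m} \frac{J_+(\lambda,\tau)\, d\tau}{\prod_j (\tau_j - \zeta_j)} \,\,=\,\, \int_{\Omega_\gamma} \omega \,\,=:\,\, T_\gamma(\lambda,\zeta).
\end{equation}
The chain $\Omega_\gamma$ lies in $X'$ and does not depend on $\lambda$ or $\zeta$. So $T_\gamma$ is holomorphic in $\lambda$ and in $\zeta$ on the whole polydisc $\mathcal{U} = \{|\zeta_j| < r\}$.
For real $\tau \in \mathcal{U}$ and small $\eta>0$, equation (\ref{eq:cauchy}) identifies
$$ (2\pi i)^{-m} \sum_\gamma \, (-1)^m \gamma_1 \cdots \gamma_m \, T_\gamma(\lambda, \tau - i \eta \gamma) $$
with the Poisson integral of $J_+$ over the cube. Since $J_+$ is continuous, this tends to $J_+(\lambda,\tau)$ as $\eta \to 0$.
Hence the same sum with $\eta = 0$ is a holomorphic extension of $J_+$ to $\mathcal{U}$.

\smallskip
\noindent {\em Step 3: All exponents.}
Regard $\alpha_e$, $U$ and $F$ as polynomials in $(\alpha,\tau)$ on $\{\sum_e \alpha_e = 1\}$, and write $\Psi_\lambda = \prod_e \alpha_e^{\nu_e-1} U^a F^b$.
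The Bernstein--Sato theorem for several polynomials \cite{Sabbah} gives a non-zero polynomial $B(\lambda)$ and a differential operator $Q$ in $(\alpha,\tau)$,
with coefficients polynomial in $(\lambda,\alpha,\tau)$, such that $B(\lambda) \Psi_\lambda = Q\, \Psi_{\lambda + {\bf 1}}$.
We integrate this over $\{\alpha \in \Delta : F>0\}$. When all exponents have large real part, integration by parts in $\alpha$ produces no boundary terms. We obtain a finite sum
$$ B(\lambda)\, J_+(\lambda,\tau) \,\,= \sum_{k \in \mathbb{N}^{E+2}} Q_k(\lambda,\tau,\partial_\tau)\, J_+(\lambda + {\bf 1} + k, \tau), $$
where the $Q_k$ are polynomials. Iterating this identity extends $J_+$ to $\CC^{E+2} \times \mathcal{U}$. The denominators are products of shifts of $B(\lambda)$.
\end{proof}

\section{Six or More Particles}
\label{sec6}

To find singularities, we let a massless particle split into collinear pieces.
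Let $\cG_0$ be a connected graph with at least two vertices and no self-loops.
Suppose that the momentum $z_{jv}\, p_j$ enters at the vertex $v$, where $z_{jv} \geq 0$ and $\sum_v z_{jv} = 1$. A massive particle enters at only one vertex.
Along a real analytic arc $S(\tau)$ in a top stratum, the sum $\sum_e \alpha_e q_e^2$ is now a function $\cV_0(\alpha,z,\tau)$.
The following converse to Landau's criterion needs no hypothesis on the Hessian, or on other solutions of the Landau equations.

\begin{proposition} \label{prop:converse}
Suppose that $(\alpha^0,z^0)$, with all $\alpha^0_e > 0$, is a critical point of $\cV_0(\alpha,z,0)$, where $z$ ranges over fractions with the same support as $z^0$.
If $\kappa = \partial_\tau \cV_0(\alpha^0,z^0,0)$ is non-zero, then $\tau = 0$ is a singular point of the arc.
\end{proposition}

\begin{proof}
We enlarge $\cG_0$ to a $2$-connected graph $\cG$. For each particle $j$ that splits, add a vertex $t_j$, and join it to each $v$ with $z^0_{jv}>0$ by an edge of conductance $\eta\, u_{jv}$.
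Also join each pair of vertices of $\cG_0$ by an edge of conductance $\eta\, u_{vw}$.
Eliminating $t_j$ distributes $p_j$ with the fractions $z_{jv} = u_{jv}/\sum_w u_{jw}$. It also adds conductances proportional to $\eta$, and it adds a multiple of $p_j^2 = 0$ to $\cV$.
Since $\cG_0$ is connected, the function $\cV$ of $\cG$ is analytic in $(\alpha,u,\eta,\tau)$ at $\eta = 0$, where it equals $\cV_0$.
Assume that $\tau = 0$ is not a singular point.

\smallskip
\noindent {\em Step 1: From scalar integrals to all exponents.}
Apply Lemma \ref{lem:cycle} to $\cG$. For $k \in \mathbb{N}^E$, replace each edge $e$ of $\cG$ by one edge in series with $k_e$ one-loop bubbles.
A bubble equals $(-q^2-i0)^{-\epsilon}$ times Gamma factors.
So the scalar integral of the new graph is a non-zero meromorphic function of $\epsilon$ times the restriction of $J$ to the line
$$ \Lambda_k \,=\, \bigl\{\, \nu_e = 1 + k_e \epsilon, \,\, D = 4 - 2\epsilon \,\bigr\} \,\subset\, H. $$
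Here we take $k$ outside finitely many affine hyperplanes, so that $\Theta \not\equiv 0$ on $\Lambda_k$.
By our assumption, each Taylor coefficient in $\epsilon$ of $\Theta J$ on $\Lambda_k$ is analytic at $\tau = 0$. By Lemma \ref{lem:cycle}, it is then holomorphic for $|\tau|<r$.
Hence, for $\lambda \in \Lambda_k$ and real $\zeta$ with $0<|\zeta|<r/2$,
\begin{equation} \label{eq:circle}
\Theta J(\lambda,S(\zeta)) \,\,=\,\, \frac{1}{2\pi i} \oint_{|\tau| = r/2} \frac{\Theta J(\lambda,S(\tau))}{\tau - \zeta}\, d\tau ,
\end{equation}
where the integrand is continued from $\tau = r/2$. Both sides are entire functions on $H$.
The lines $\Lambda_k$ pass through one point, and their directions are Zariski dense. Comparing homogeneous Taylor components at that point, we see that (\ref{eq:circle}) holds on all of $H$.

\smallskip
\noindent {\em Step 2: An upper bound.}
Fix an edge $e_0$ of $\cG_0$ and scale so that $\alpha^0_{e_0} = 1$. On $H$, the integral (\ref{eq:J}) is projective.
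In the chart $\alpha_{e_0} = 1$, with coordinates $w_e = \log \alpha_e$, it reads
$$ J \,=\, \int_{\R^{E-1}} \psi(w)\, (-\cV - i0)^b \, dw, \qquad \text{where} \quad \psi \,=\, U^{-D/2} \prod_{e \neq e_0} \alpha_e^{\nu_e}. $$
The Newton polytope of $U$ in this chart is full-dimensional, because $\cG$ is $2$-connected.
Choose $0<b<1$, choose $(2\nu_e/D)_{e \neq e_0}$ in the interior of that polytope, and take $D$ large. Then the integrand is $O(e^{-|w|})$, uniformly for small real $\tau$.
We choose these real exponents generically, so that no $\ell(\lambda)$ is an integer.

For $\xi \in \R^{E-1}$, let $f_\xi(\tau)$ be the same integral with the extra factor $e^{i \langle \xi, w \rangle}$.
It is a value of $J$ on $H$, at a point where $|\Theta|$ is bounded below independently of $\xi$.
We have $|f_\xi| \leq C$ for small real $\tau$. By (\ref{eq:circle}) and Lemma \ref{lem:cycle}, $f_\xi$ is holomorphic and bounded by $C e^{C|\xi|}$ for $|\tau| \leq r/4$.
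The two-constants theorem, applied to the two half discs, improves this to $C' e^{C'|\xi|\, |{\rm Im}\, \tau|}$ for $|\tau| \leq r/8$.
Cauchy's estimate now gives $|f_\xi^{(k)}(\tau)| \leq C_k (1+|\xi|)^k$ for all $k \in \mathbb{N}$ and real $|\tau| \leq r/16$.

Fix a bump function $\chi \geq 0$ on $\R^{E-1}$. For small $\rho>0$, let $w_\rho$ be the point given by
$\alpha = \alpha^0$, $\,u_{jv} = z^0_{jv}$, $\,u_{vw} = 1$ and $\eta = \rho^2$. By Fourier inversion, the localized integral
$$ g_\rho(\tau) \,\,=\,\, \int \chi \Bigl( \frac{w - w_\rho}{\rho} \Bigr)\, \psi(w)\, (-\cV - i0)^b\, dw $$
is a superposition of the $f_\xi$, and we obtain $|g_\rho^{(k)}(\tau)| \leq C'_k\, \rho^{-k}$.

\smallskip
\noindent {\em Step 3: A lower bound.}
By Euler's identity, $\cV_0$ vanishes at the critical point. On the support of the bump, we thus have
$\cV = \kappa \tau + O(\rho^2 + \tau^2)$ and $\partial_\tau \cV = \kappa + O(\rho + |\tau|)$, and the higher $\tau$-derivatives are bounded.
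At $\tau = -\rho^{3/2}/\kappa$, this gives $-\cV = \rho^{3/2}(1 + o(1))$, and
$$ \partial_\tau^k (-\cV)^b \,\,=\,\, b(b-1) \cdots (b-k+1)\, (-\kappa)^k \rho^{3(b-k)/2}\, (1 + o(1)). $$
The integral of $\chi \psi$ is at least a fixed power of $\rho$. Hence $|g_\rho^{(k)}(\tau)| \geq c_k\, \rho^{C - 3k/2}$ for small $\rho$, with $c_k>0$ and $C$ independent of $k$.
For $k > 2C$, this contradicts Step 2.
\end{proof}

\begin{example} \label{ex:sigma}
Let $p_1,p_2$ be massless and incoming, and let the others be outgoing, with $K = p_5 + \cdots + p_n$ timelike.
Write $p = p^{\parallel} + {\bf p}$, where $p^\parallel$ is in the span of $p_1,p_2$, and ${\bf p}$ is in the orthogonal Euclidean plane.
Let $\cG_0$ be a path with three vertices, at which $p_3$, $K$ and $p_4$ enter, in this order. We split $p_1$ and $p_2$ between the two ends. Then
$$ \cV_0 \,=\, \alpha\, q^2 + \alpha' (K-q)^2, \qquad \text{where} \quad q \,=\, -z_1 p_1 - z_2 p_2 - p_3. $$
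Set $\alpha = 1/|{\bf p}_3|$ and $\alpha' = 1/|{\bf p}_4|$. Choose $z_1,z_2$ such that $\alpha\, q^\parallel = \alpha' (K-q)^\parallel$.
They lie in $(0,1)$, since $(q+p_3)^\parallel$ and $(K-q+p_4)^\parallel$ are timelike and point to the future.
The $z$-derivatives of $\cV_0$ vanish by this choice. Both $q$ and $K-q$ are null precisely when
\begin{equation} \label{eq:sigma}
K^2 \,\,=\,\, 2\, \bigl( \,|{\bf p}_3|\, |{\bf p}_4| - \langle {\bf p}_3, {\bf p}_4 \rangle \bigr).
\end{equation}
For generic $p_3,p_4$, the right side is positive, so this condition can be met in the top stratum.
Now vary $p_3$ and $p_4$, keeping their masses and their sum fixed. The velocity $\dot p_3$ can be any vector orthogonal to $p_3$ and $p_4$.
We find $\kappa = 2\, (\alpha\, {\bf p}_3 - \alpha' {\bf p}_4) \cdot \dot p_3$. The first factor is not in the span of $p_3,p_4$, because $p_3^\parallel,p_4^\parallel$ are independent.
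So $\kappa \neq 0$ for a suitable arc, and we have a singular point.
For $n=5$ with one mass, rationalizing (\ref{eq:sigma}) gives the quartic $\Sigma_5$. Abreu et al.~\cite{Abreu} found this singularity by evaluating two-loop integrals.
\end{example}

Up to relabeling, Example \ref{ex:sigma} applies whenever there are at least four outgoing particles, or three of which one is massive. With Theorem \ref{thm:analytic}, this proves:

\begin{corollary} \label{cor:classification}
Consider a top stratum with exactly two incoming particles, both massless. All Feynman integrals with massless propagators are analytic on it if and only if it is elementary.
\end{corollary}

One might hope to repair the stratification by adding finitely many hypersurfaces like (\ref{eq:sigma}). Longer paths show that this cannot be done.

\begin{theorem} \label{thm:accumulate}
For $n \geq 6$, every top stratum $\mathcal{C}^0_{U_n,\sigma,4}$ contains a real analytic arc $S(\tau)$, defined near $\tau = 0$, that has singular points $\tau_N > 0$ with $\tau_N \to 0$.
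Hence the stratum has no locally finite partition into subanalytic manifolds on which all scalar integrals are analytic.
\end{theorem}

\begin{proof}
We may assume that $p_1,p_2$ are incoming and $p_3,p_4,p_5$ are outgoing.

\smallskip
\noindent {\em Step 1: The arc.}
Choose generic null vectors $p_6,\ldots,p_n$ with the prescribed signs. Let $K$ be their sum, and let $T$ be a large generic timelike vector that points to the future.
Choose generic decompositions $-T = p'_1 + p'_2$ and $T - K = p'_3 + p'_4$ into null vectors. These four vectors form a basis.
With $c = T^2/(2\, T \cdot p'_3) > 0$, we set
$$ p_1 = 2p'_1, \quad p_2 = 2p'_2, \quad p_3 = (1+c)\,p'_3, \quad p_4 = p'_4, \quad p_5 = T - c\, p'_3. $$
This is a point in our stratum. The vector $p_5 = -\frac{1}{2} p_1 - \frac{1}{2} p_2 - \frac{c}{1+c}\, p_3$ lies in the relative interior of a facet of the parallelepiped
$$ \Pi \,\,=\,\, \bigl\{ -y_1 p_1 - y_2 p_2 - y_3 p_3 - y_4 p_4 \,:\, y \in [0,1]^4 \,\bigr\}. $$
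We move $p_5$ and $p_6$ on the light cone, keeping their sum and all other momenta fixed.
The normal to the facet is spacelike and orthogonal to $p_5$, so it is not in the span of $p_5$ and $p_6$.
We can therefore choose the arc so that $p_5(\tau)$ leaves $\Pi$ transversally at $\tau = 0$.

\smallskip
\noindent {\em Step 2: A sequence of convex bodies.}
Let $\cG_0$ be a path with vertices $v_0,\ldots,v_N$. A momentum $P$ enters at $v_0$, and particles $6,\ldots,n$ enter at $v_N$.
Particles $1,2,3,4$ are split among all vertices. The momentum in the $i$th edge is
$$ Q_i \,=\, P + \sum_{j=1}^4 y^{(i)}_j p_j, \qquad \text{where} \quad 0 \leq y^{(1)} \leq \cdots \leq y^{(N)} \leq {\bf 1} \,\text{ in } \R^4. $$
The $y^{(i)}$ are the partial sums of the fractions $z$. Let $V_+$ be the closed future cone, and let $\cR_N$ be the set of all $P \in \R^{1,3}$
for which some such chain $y$ has $(-1)^i Q_i \in V_+$ for all $i$. This set is compact and convex, and it contains $\Pi$.

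The point $p_5(0)$ is interior to $\cR_N$. To see this, start from ${\bf 1}$ and add, in turn, large multiples of $(1,1,0,0)$ and $(0,0,1,1)$.
This gives an increasing chain of positive vectors $\zeta^{(i)}$ with $(-1)^i \sum_j \zeta^{(i)}_j p_j$ in the interior of $V_+$.
For small $t>0$, and for $P = -\sum_j y_j p_j$ close to $p_5(0)$, the chain $y^{(i)} = y + t \zeta^{(i)}$ is admissible, and all its $Q_i$ are timelike.

On the other hand, $\cR_N$ lies within distance $O(1/N)$ of $\Pi$. Indeed, the time components of the $Q_i$ alternate in sign, and their total variation is bounded independently of $N$.
So some $Q_i$ is $O(1/N)$, and $P - Q_i \in \Pi$. For large $N$, we conclude that there exists $\tau_N > 0$, with $\tau_N \to 0$, such that
$P_N = p_5(\tau_N)$ lies on the boundary of $\cR_N$ and not in $\Pi$.

\smallskip
\noindent {\em Step 3: Landau equations from convex duality.}
Fix $P = P_N$ and a chain $y^0$ that witnesses $P_N \in \cR_N$. Its momenta $Q_i^0$ are non-zero, since $P_N \notin \Pi$.
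Consider the convex set of tuples $\bigl((-1)^i Q_i(y) - c_i\bigr)_{i=1}^N$, where $y$ is a chain and $c_i \in V_+$.
It does not contain $0$ in its interior, for otherwise $P_N$ would be interior to $\cR_N$.
Since $V_+$ is self-dual, a supporting hyperplane gives vectors $d_1,\ldots,d_N \in V_+$, not all zero, such that
\begin{equation} \label{eq:dual}
\sum_{i=1}^N\, (-1)^i\, d_i \cdot Q_i(y) \,\,\leq\,\, 0 \qquad \text{for all chains } y.
\end{equation}
At $y^0$, each summand is non-negative, hence zero. This forces $d_i = (-1)^i \alpha_i\, Q_i^0$ with $\alpha_i \geq 0$ and $\alpha_i (Q_i^0)^2 = 0$.
The affine function in (\ref{eq:dual}) attains its maximum at $y^0$, so it is constant on the smallest face of the polytope of chains that contains $y^0$.
After contracting the edges with $\alpha_i = 0$, we thus have a critical point of $\cV_0 = \sum_i \alpha_i Q_i^2$ as in Proposition \ref{prop:converse}.

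Here $\kappa = 2\, X_N \cdot \dot p_5(\tau_N)$, where $X_N = \sum_i \alpha_i Q_i^0$. Applying (\ref{eq:dual}) to a witness for any $P' \in \cR_N$, we find $X_N \cdot (P' - P_N) \geq 0$.
The inequality is strict for $P' = p_5(0)$, which has a timelike witness. So $X_N \neq 0$.
Since $\Pi \subseteq \cR_N$ and $P_N \to p_5(0)$, the direction of $X_N$ tends to the normal of our facet.
By transversality, $\kappa \neq 0$ for large $N$, and $\tau_N$ is a singular point.

For the last assertion, note that a short segment $\{S(\tau) : 0 < \tau < \tau'\}$ would lie in a single piece of such a partition.
\end{proof}

\section{Singularities and Scattering}
\label{sec7}

At any fixed loop order, an amplitude with massless propagators is a finite sum of Feynman integrals with numerators.
Theorem \ref{thm:analytic} therefore covers the partonic amplitudes of massless QCD for producing two or three jets, a boson and a jet, or two bosons.
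In the physical region, their singularities are confined to the soft, collinear and threshold boundaries, and to the locus where the rank of $S$ drops.
The rank condition is needed. For $n=5$, nonplanar two-loop integrals are singular at coplanar configurations \cite{CS, Gardi}. This is the case $K^2 = 0$ of (\ref{eq:sigma}).

The differential equations for Feynman integrals often have poles that cross an elementary stratum.
Theorem \ref{thm:analytic} says that the physical solution is regular at all of them.
This regularity may therefore be imposed at any loop order, to fix boundary constants or to constrain an ansatz.

Theorem \ref{thm:accumulate} contrasts with two finiteness theorems.
For massive particles, only finitely many positive Landau surfaces meet a bounded part of the physical region \cite{Stapp}.
The accumulation found in \cite{CSZ, Mizera} takes place outside that region or on another sheet.
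For massless planar graphs with $n$ legs, a single graph accounts for the first-type Landau singularities at all loop orders, according to \cite{PSS}.
Our theorem shows that local finiteness is lost for massless nonplanar graphs, exactly from six particles on.

Several questions remain open. Theorem \ref{thm:accumulate} concerns individual integrals, and we do not know which of these singularities survive in the sum over graphs in a given gauge theory.
Nor do we know whether they are dense in an open part of the stratum.
Finally, the neighborhood $\mathcal{U}$ in Theorem \ref{thm:analytic} depends on the graph, and it does not reach from one sign vector $\sigma$ to another.
Thus our results do not settle crossing symmetry, which is also discussed in \cite[Section 6]{CFS}.

\end{document}
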